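\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{center}
{\Large\bf On the ground-state occupation in the Luttinger--Sy model\\[1mm]
with finite interaction strength: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

\begin{abstract}
We consider the ideal Bose gas on the line among repulsive point impurities of finite strength at Poisson distributed positions. Kerner, Pechmann and Spitzer showed that its one-particle ground state is macroscopically occupied above the critical density. We give a short proof of their theorem, with explicit and improved bounds. The proof uses neither Lifshitz tails nor the theory of generalized condensation. As a complement we show that, in probability, the ground state carries the entire condensate.
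\end{abstract}

\section{Introduction}

This paper concerns Bose--Einstein condensation (BEC) in the Luttinger--Sy (LS) model \cite{LS73}. The model describes non-interacting bosons on the line, with a $\delta$-potential of strength $\gamma>0$ at each point of a Poisson process. Its critical density is finite, and the excess particles collect at the bottom of the spectrum \cite{LPZ04}. This is called generalized BEC. It does not by itself imply that any single state holds a positive fraction of the particles.

For $\gamma=\infty$, macroscopic occupation of the ground state was established in \cite{LZ07}, see also \cite{KPS20}. For $\gamma<\infty$ it is the main result of Kerner, Pechmann and Spitzer \cite[Theorems~3.3 and~3.5]{KPS19}, whose proof starts from the Lifshitz asymptotics of the density of states with a sharp error term. The work closest to ours is that of Pechmann \cite{Pec22}, which treats soft obstacles and covers the LS model as well. He obtains an energy gap more directly, by comparing the lowest eigenvalues with the longest impurity-free intervals, and we adopt this strategy. To pass from the gap to occupation numbers he uses a criterion of the kind proved in \cite{KPS20}. That step requires a Lifshitz-tail bound, a comparison of the finite-volume and limiting densities of states, and the theorem on generalized BEC. It proceeds by estimating expectations over several volume-dependent energy windows.

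Our main simplification is to replace this step by one deterministic inequality. Write the eigenvalues as $E_j=(\pi/\lambda_j)^2$. If $\lambda_j\le\lambda_1-4/\gamma$, then the $j$th state holds at most $C(\lambda_j^2+\lambda_j^3)$ particles, whatever the volume and the chemical potential. By the law of large numbers this bound is uniformly integrable, so these states carry at most the critical density. The excess is left to the remaining states, whose number has a geometric tail. All the spectral information we need comes from a single comparison, valid for every eigenvalue. For this we share each $\delta$-potential between its two adjacent intervals, as in \cite[Section~3]{SYZ12}, and use the familiar reading of a Robin condition as a displaced Dirichlet wall.

Section~\ref{SecPrelim} fixes the model and the notation. The complete proof consists of Section~\ref{SecMain} and the elementary Lemma~\ref{LemPoisson}. The rest of the appendix identifies the condensate density and settles, in probability, the question raised in \cite{KPS19} of whether the ground state alone is macroscopically occupied. The proofs in Section~\ref{SecMain} do not depend on these complements.

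\section{Preliminaries}\label{SecPrelim}

Fix $\nu,\gamma,\rho,\beta\in(0,\infty)$. Let $X=\{x_j:j\in\mathbb Z\}$ be a Poisson process on $\mathbb R$ of intensity $\nu$, labelled increasingly with $x_0<0<x_1$. For $N\in\mathbb N$ put $L:=N/\rho$ and $\Lambda_N:=(-L/2,L/2)$. The one-particle Hamiltonian is the operator on $L^2(\Lambda_N)$ defined by the form
\begin{equation}\label{Form}
q[\varphi]:=\int_{\Lambda_N}|\varphi'(x)|^2\,\ud x+\gamma\sum_{x\in X\cap\Lambda_N}|\varphi(x)|^2\ ,\qquad \varphi\in H^1_0(\Lambda_N)\ .
\end{equation}
Its eigenvalues are $0<E_1<E_2<\dots$. We suppress the dependence on $N$ and on the realization of $X$. Unless stated otherwise, limits refer to $N\to\infty$.

For $E>0$ let $\B(E):=(\e^{\beta E}-1)^{-1}$. The grand-canonical occupation numbers are
\[
n_j:=\B(E_j-\mu)\ ,\qquad\text{where $\mu<E_1$ is fixed by}\quad\sum_{j\ge1}n_j=N\ .
\]
They decrease in $j$ and satisfy
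\begin{equation}\label{Trivial}
n_j\le\B(E_j-E_1)\le\frac1{\beta(E_j-E_1)}\ ,\qquad j\ge2\ .
\end{equation}

From the theory of random operators we take only the existence of the density of states, which is needed to define the critical density.

\begin{theorem}[{\cite[\S\S5--6]{PF92}}]\label{ThmDOS}
There is a non-random, locally finite measure $\cN_\infty$ such that, almost surely, the measures $\cN_N:=L^{-1}\sum_j\delta_{E_j}$ converge vaguely to $\cN_\infty$.
\end{theorem}

The critical density and the condensate density are
\[
\rho_c:=\int_{(0,\infty)}\B(E)\,\cN_\infty(\ud E)\qquad\text{and}\qquad\rho_0:=\rho-\rho_c\ .
\]
Lemma~\ref{LemDensity} confirms that $\rho_c<\infty$ and that both quantities agree with those of \cite{KPS19} when $\rho>\rho_c$.

We call the components $I_1,\dots,I_J$ of $\Lambda_N\setminus X$, numbered from left to right, the \emph{cells}. Their lengths are $\ell_1,\dots,\ell_J$, or $\ell^{(1)}\ge\ell^{(2)}\ge\dots$ in decreasing order, with $\ell^{(i)}:=0$ for $i>J$.

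\begin{defn}[Leading states]
Put $a:=4/\gamma$ and $\lambda_j:=\pi E_j^{-1/2}$. The $j$th eigenstate is \emph{leading} if $\lambda_j>\lambda_1-a$. We write $K$ for the number of leading states, so that these are the states with $j\le K$.
\end{defn}

Note that $K\ge1$, and that $K$ is finite as soon as $\lambda_1>a$.

\section{Main results}\label{SecMain}

We first compare the Hamiltonian with the Dirichlet Laplacian on the cells, each lengthened by $a$.

\begin{theorem}[Comparison with the cells]\label{ThmComparison}
One has $\lambda_1\ge\ell^{(1)}$. For every $j$, the number $\lambda_j$ is at most the $j$th largest, counted with multiplicity, of the numbers
\begin{equation}\label{List}
\frac{\ell_i+a}{m}\ ,\qquad 1\le i\le J\ ,\quad m\in\mathbb N\ .
\end{equation}
Consequently, for each $p>1$, almost surely
\begin{equation}\label{Moments}
\lambda_1\to\infty\qquad\text{and}\qquad\sum_{j\ge1}\lambda_j^p=O(L)\ .
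\end{equation}
\end{theorem}

\begin{proof}
A half sine wave on the longest cell, used as a trial function, gives $\lambda_1\ge\ell^{(1)}$.

Given $\varphi\in H^1_0(\Lambda_N)$, restrict it to $I_i$ and continue it linearly to zero over a distance $2/\gamma$ at both ends. The result is a function $\psi_i\in H^1_0(\widetilde I_i)$ on an interval $\widetilde I_i$ of length $\ell_i+a$. A linear piece attached at $x$ has kinetic energy $\frac\gamma2|\varphi(x)|^2$. Every impurity receives two such pieces, and $\varphi$ vanishes at $\pm L/2$. Therefore
\begin{equation}\label{Extension}
\sum_i\|\psi_i'\|^2=q[\varphi]\qquad\text{and}\qquad\|\psi_i\|^2\ge\int_{I_i}|\varphi|^2\ .
\end{equation}
So the linear map $\varphi\mapsto(\psi_i)_i$ is injective and does not increase the Rayleigh quotient. By the min-max principle, $E_j$ is at least the $j$th eigenvalue of the direct sum of the Dirichlet Laplacians on the $\widetilde I_i$. The eigenvalues of this sum are $(\pi m/(\ell_i+a))^2$, which proves the second claim. In particular,
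\[
\sum_j\lambda_j^p\le\sum_{m\ge1}m^{-p}\sum_i(\ell_i+a)^p\ ,
\]
and \eqref{Moments} follows from Lemma~\ref{LemPoisson}(i).
\end{proof}

\begin{theorem}[Number of leading states]\label{ThmK}
Let $\theta:=1-\e^{-8\nu/\gamma}$. For every $k\in\mathbb N$,
\[
\limsup_{N\to\infty}\Prob(K>k)\le\theta^k\ .
\]
\end{theorem}

\begin{proof}
Suppose that $\ell^{(1)}\ge3a$ and $\ell^{(1)}-\ell^{(k+1)}\ge2a$. By Lemma~\ref{LemPoisson}, the probability of this event tends to $1-\theta^k$. A number in \eqref{List} can then exceed $\ell^{(1)}-a$ only if $m=1$ and $I_i$ is one of the $k$ longest cells. Theorem~\ref{ThmComparison} gives $\lambda_{k+1}\le\ell^{(1)}-a\le\lambda_1-a$, that is, $K\le k$.
\end{proof}

The next statement is the core of the argument. It holds at every density.

\begin{theorem}[Occupation of the other states]\label{ThmRest}
Almost surely,
\[
\limsup_{N\to\infty}\frac1L\sum_{j>K}n_j\le\rho_c\qquad\text{and}\qquad\lim_{N\to\infty}\frac{n_{K+1}}{N}=0\ .
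\]
\end{theorem}

\begin{proof}
Fix a realization for which $\cN_N\to\cN_\infty$ vaguely and \eqref{Moments} holds with $p=3/2$ and $p=4$. For $j>K$ we have $\lambda_1\ge\lambda_j+a$, and hence
\[
E_j-E_1=\frac{\pi^2}{\lambda_j^2}\Big(1-\frac{\lambda_j^2}{\lambda_1^2}\Big)\ge\frac{\pi^2}{\lambda_j^2}\Big(1-\frac{\lambda_j}{\lambda_1}\Big)\ge\frac{\pi^2a}{\lambda_j^2(\lambda_j+a)}\ .
\]
By \eqref{Trivial}, with a constant $C$ that depends on $\beta$ and $\gamma$ only,
\begin{equation}\label{Domination}
n_j\le C(\lambda_j^2+\lambda_j^3)\qquad\text{for all }j>K\ .
\end{equation}
Since $\lambda_{K+1}^4=O(L)$, this gives $n_{K+1}=O(L^{3/4})$ and proves the second claim.

Now let $R>1$. If $\lambda\notin[R^{-1},R]$, then $\lambda^2+\lambda^3\le2R^{-1/2}(\lambda^{3/2}+\lambda^4)$. Thus \eqref{Domination} and \eqref{Moments} yield
\[
\frac1L\sum_{j>K:\ \lambda_j\notin[R^{-1},R]}n_j\le C'R^{-1/2}
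\]
with $C'$ independent of $N$ and $R$. For the remaining terms choose $\chi\in C_c((0,\infty))$ with $0\le\chi\le1$ and $\chi=1$ on $[\pi^2R^{-2},\pi^2R^2]$. Since $E_1\to0$, we have $\B(\cdot-E_1)\to\B$ uniformly on the support of $\chi$. By \eqref{Trivial} and vague convergence,
\[
\frac1L\sum_{j>K:\ \lambda_j\in[R^{-1},R]}n_j\le\int\chi(E)\,\B(E-E_1)\,\cN_N(\ud E)\longrightarrow\int\chi(E)\,\B(E)\,\cN_\infty(\ud E)\le\rho_c\ .
\]
Adding the two bounds and letting $R\to\infty$ proves the first claim.
\end{proof}

\begin{theorem}[Macroscopic occupation in probability]\label{ThmMain}
Let $\rho>\rho_c$. For all $k\in\mathbb N$, $0<c<\rho_0/\rho$ and $\epsilon>0$,
\[
\liminf_{N\to\infty}\Prob\Big(\frac{n_1}N\ge\frac ck\ \text{ and }\ \frac{n_{k+1}}N<\epsilon\Big)\ge1-\theta^k\ .
\]
\end{theorem}

\begin{proof}
We have $Kn_1\ge\sum_{j\le K}n_j=N-\sum_{j>K}n_j$. By Theorem~\ref{ThmRest}, almost surely
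\begin{equation}\label{Pigeonhole}
Kn_1\ge cN\qquad\text{and}\qquad n_{K+1}<\epsilon N
\end{equation}
for all large $N$. The probability of \eqref{Pigeonhole} therefore tends to one. Intersect this event with $\{K\le k\}$ and apply Theorem~\ref{ThmK}.
\end{proof}

A choice of $k$ and $c$ puts this in the parametrization of \cite{KPS19}.

\begin{cor}\label{CorOriginal}
Let $\rho>\rho_c$ and $M:=\nu\e^{8\nu/\gamma}$. For $0<\eta\le1/2$ and $c_2>2$ put $c_1:=\nu/[4\ln(2/\eta)]$ and $c_3:=\lceil4Mc_2/(\eta c_1)\rceil+1$. Then, for every $\epsilon>0$ and all sufficiently large $N$,
\[
\Prob\Big(\frac{n_1}N\ge\frac{(1-\eta^{1/2})(1-\eta)\rho_0}{c_3\,\rho}\ \text{ and }\ \frac{n_{c_3}}N<\epsilon\Big)>1-\frac{5\eta}8\ .
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{ThmMain} with $c=(1-\eta^{1/2})(1-\eta)\rho_0/\rho$ and $k=c_3-1$. Since $k\ge\e^{8\nu/\gamma}\ln(2/\eta)$, we have $\theta^k\le\exp(-k\e^{-8\nu/\gamma})\le\eta/2$.
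\end{proof}

The corollary contains \cite[Theorem~3.3]{KPS19}, which bounds the probability of the first event from below by the smaller number $1-4\rho_0^{-1}(\rho_0+\rho+1)\eta^{1/2}-6\eta/8$. The second event gives \cite[Corollary~3.4]{KPS19}. We finish with \cite[Theorem~3.5]{KPS19}.

\begin{theorem}[Almost sure macroscopic occupation]\label{ThmAS}
If $\rho>\rho_c$, then
\[
\Prob\Big(\limsup_{N\to\infty}\frac{n_1}N>0\Big)=1\ .
\]
\end{theorem}

\begin{proof}
Fix $0<c<\rho_0/\rho$. For every $k$, the probability in question is at least
\[
\Prob\Big(\frac{n_1}N\ge\frac ck\text{ for infinitely many }N\Big)\ge\limsup_{N\to\infty}\Prob\Big(\frac{n_1}N\ge\frac ck\Big)\ge1-\theta^k\ .
\]
Now let $k\to\infty$.
\end{proof}

\begin{remark}
The case $k=1$ of Theorem~\ref{ThmMain} gives macroscopic occupation in expectation, in the explicit form $\liminf_{N\to\infty}\E[n_1/N]\ge\e^{-8\nu/\gamma}\rho_0/\rho$.
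\end{remark}

\subsection*{Conclusion}

Macroscopic occupation of the ground state in the LS model follows from the two deterministic estimates \eqref{Extension} and \eqref{Domination}, together with basic properties of exponential random variables. The argument needs no rate for $E_1\to0$ and no information on the chemical potential beyond $\mu<E_1$. With one further estimate, Theorem~\ref{ThmTypeI} below shows that $n_1/N\to\rho_0/\rho$ in probability for every $\gamma>0$. We do not prove that this convergence holds almost surely.

\appendix
\section{Appendix}

We begin with the facts about the cells that were used in Section~\ref{SecMain}. They are classical, see \cite{Ren53,Pyk65}, and related statements appear in \cite[Section~3]{Pec22}.

\begin{lemma}\label{LemPoisson}
\begin{enumerate}
\item[(i)] For each $p>0$, almost surely $\ell^{(1)}\to\infty$ and $\sum_i(\ell_i+a)^p=O(L)$.
\item[(ii)] For $k\in\mathbb N$ and $b>0$ one has $\Prob(\ell^{(1)}-\ell^{(k+1)}<b)\to(1-\e^{-\nu b})^k$.
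\end{enumerate}
\end{lemma}

\begin{proof}
(i) The distances $x_{j+1}-x_j$, $j\ne0$, are independent and exponential with rate $\nu$. They are almost surely unbounded, so $\ell^{(1)}\to\infty$. By the strong law of large numbers, $x_j/j\to1/\nu$ as $|j|\to\infty$. Hence, for large $N$, the sum is at most $\sum_{|j|\le\nu L}(x_{j+1}-x_j+a)^p$. This is $O(L)$, again by the strong law.

(ii) Given $J$, the $J-1$ impurities in $\Lambda_N$ form an independent uniform sample. Let $\xi_1,\xi_2,\dots$ be independent exponential variables of rate $\nu$, independent of $J$. The standard representation of uniform spacings reads
\begin{equation}\label{Spacings}
(\ell_1,\dots,\ell_J)\overset{d}{=}r\xi\ ,\qquad\xi:=(\xi_1,\dots,\xi_J)\ ,\quad r:=\frac L{\xi_1+\dots+\xi_J}\ .
\end{equation}
The denominator has mean $L+1/\nu$ and variance $(2\nu L+1)/\nu^2$, so $L^{1/2}(r-1)$ is bounded in probability.

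Order $\xi_1,\dots,\xi_J$ as $\xi^{(1)}\ge\xi^{(2)}\ge\dots$, and condition on a value $J>k$. By lack of memory, the $k$ variables above $\xi^{(k+1)}$ exceed it by independent exponential amounts. Thus
\[
\Prob\big(\xi^{(1)}-\xi^{(k+1)}<b\,\big|\,J\big)=(1-\e^{-\nu b})^k\ .
\]
The right-hand side is continuous in $b$. Since $J\to\infty$ and $r\to1$ in probability, the claim follows.
\end{proof}

The next lemma matches $\rho_c$ and $\rho_0$ with the expressions that define them in \cite{KPS19}.

\begin{lemma}\label{LemDensity}
One has $\rho_c=\sup_{t>0}\int_{[0,\infty)}\B(E+t)\,\cN_\infty(\ud E)<\infty$. If $\rho>\rho_c$, then almost surely
\[
\lim_{N\to\infty}\frac1L\sum_{j\le K}n_j=\lim_{\epsilon\searrow0}\liminf_{N\to\infty}\frac1L\sum_{j:\,E_j\le\epsilon}n_j=\rho_0\ .
\]
\end{lemma}

\begin{proof}
By vague convergence, each integral under the supremum is at most $\liminf(\beta\pi^2L)^{-1}\sum_j\lambda_j^2$, which is finite by \eqref{Moments}. Letting $t\searrow0$ shows that $\cN_\infty(\{0\})=0$ and gives the first claim.

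Let $\rho>\rho_c$. For large $N$ we have $K(\lambda_1-a)^2\le\sum_j\lambda_j^2=O(L)$, so $K=o(L)$. Then \eqref{Pigeonhole} forces $n_1\to\infty$. Hence $E_1-\mu\to0$, and so $\mu\to0$. Moreover, $E_K\to0$. For fixed $\epsilon>0$ and large $N$ we obtain
\[
\rho_0-o(1)\le\frac1L\sum_{j\le K}n_j\le\frac1L\sum_{j:\,E_j\le\epsilon}n_j\le\rho-\int_{(\epsilon,\infty)}\B(E)\,\cN_\infty(\ud E)+o(1)\ .
\]
The first inequality is Theorem~\ref{ThmRest}. The last follows from $\mu\to0$ and vague convergence on the open set $(\epsilon,\infty)$. Now let $N\to\infty$ and then $\epsilon\searrow0$.
\end{proof}

Finally, we show that only the ground state is macroscopically occupied. In \cite{Pec22} this is obtained with probability close to one if the strength is large, and in probability if the strength diverges with $N$. For hard obstacles in dimension two and higher, see \cite{Szn23}.

We need a weak lower bound on $E_2-E_1$. Limit laws for the lowest eigenvalues of one-dimensional random operators go back to \cite{GMS83}, but a direct argument suffices here. It combines interlacing with averaging over one variable, following the pattern of \cite{CGK09}. Averaging over lengths is known from quantum graphs \cite{LPPV09}, as is formula \eqref{Hadamard} below, see \cite[Appendix~A]{CdV15}.

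\begin{lemma}\label{LemGap}
One has $\Prob(E_2-E_1<L^{-1/3})\to0$.
\end{lemma}

\begin{proof}
Let $N$ be large, $\delta:=L^{-1/3}$ and $s:=\frac3{4\nu}\ln L$. With $\xi$ as in \eqref{Spacings}, let $e_j=e_j(\xi)$ be the eigenvalues of the form \eqref{Form} on an interval whose cells $I_1,\dots,I_J$ have lengths $\xi_1,\dots,\xi_J$. For $u>0$ we have $\Prob(\xi^{(1)}>u)\le(\nu L+1)\e^{-\nu u}$ and $\Prob(\xi^{(1)}\le u)\le\exp(-\nu L\e^{-\nu u})$. Hence the event
\[
G:=\big\{\tfrac54(s+a)\le\xi^{(1)}\le\tfrac32s\big\}
\]
has probability tending to one. On $G$, Theorem~\ref{ThmComparison} gives $\pi^2/(2s)^2\le e_1\le\pi^2/s^2\le1$.

Dilation by $r$ multiplies the two terms of the Rayleigh quotient by $r^{-2}$ and $r^{-1}$. So $|e_j(r\xi)/e_j(\xi)-1|\le\kappa:=|r^{-2}-1|$, and $\Prob(\kappa\le\delta/4)\to1$. If $\kappa\le\delta/4$, $e_1\le1$ and $e_2-e_1\ge2\delta$, then
\[
e_2(r\xi)-e_1(r\xi)\ge(1-\kappa)(e_1+2\delta)-(1+\kappa)e_1\ge\delta\ .
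\]
By \eqref{Spacings} it remains to prove that $D:=G\cap\{e_2-e_1<2\delta\}$ has probability tending to zero. We call the cell $I_i$ \emph{long} if $\xi_i>s$.

\emph{Step 1: $e_1$ is sensitive to the long cells.} Let $\varphi$ be the normalized ground state. Rescale every cell to unit length. In the Rayleigh quotient, the kinetic energy of the $i$th cell then has weight $\xi_i^{-1}$, its squared norm has weight $\xi_i$, and nothing else depends on $\xi$. The eigenvalue $e_1$ is simple, hence smooth in $\xi$, and first-order perturbation theory gives
\begin{equation}\label{Hadamard}
-\frac{\partial e_1}{\partial\xi_i}=\frac1{\xi_i}\int_{I_i}\big(|\varphi'|^2+e_1|\varphi|^2\big)\ge0\ .
\end{equation}
By \eqref{Extension},
\[
\frac{\pi^2}{(s+a)^2}\sum_{i:\,\xi_i\le s}\int_{I_i}|\varphi|^2\le e_1\le\frac{\pi^2}{(\xi^{(1)})^2}\ .
\]
On $G$ the long cells therefore carry at least $9/25$ of $\int|\varphi|^2$, and
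\begin{equation}\label{Sensitive}
-\sum_{i:\,\xi_i>s}\frac{\partial e_1}{\partial\xi_i}\ge\frac9{25}\,\frac{e_1}{\xi^{(1)}}\ge\frac1{2s^3}\ .
\end{equation}

\emph{Step 2: on $D$, shortening a long cell hardly changes $e_1$.} For a long cell $I_i$, let $\xi^{[i]}$ be $\xi$ with $\xi_i$ replaced by $s$, and put $f_i:=e_1(\xi^{[i]})-e_1(\xi)$. Choose $[y,z]\subset I_i$ of length $\xi_i-s$. Consider the functions $\psi$ in the form domain with $\psi(y)=-\psi(z)$, a subspace of codimension one. They are antiperiodic on $[y,z]$, so
\[
\int_y^z|\psi'|^2\ge\frac{\pi^2}{(\xi_i-s)^2}\int_y^z|\psi|^2\ .
\]
If we remove $(y,z)$, change the sign of $\psi$ on the right and join the two pieces, we obtain a function in the form domain for $\xi^{[i]}$. The min-max principle thus yields
\[
e_2(\xi)\ge\min\big\{e_1(\xi^{[i]}),\ \pi^2(\xi_i-s)^{-2}\big\}\ .
\]
On $G$ the second entry is at least $4\pi^2/s^2\ge e_1+2\delta$. Hence, on $D$, we have $f_i<2\delta$ for every long cell.

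\emph{Step 3: averaging.} Fix $J$ and all lengths except $\xi_i$. Then $f_i$ vanishes at $\xi_i=s$ and has derivative $-\partial e_1/\partial\xi_i\ge0$. Therefore
\[
\int_s^\infty\Big(-\frac{\partial e_1}{\partial\xi_i}\Big)\mathbf 1(f_i<2\delta)\,\nu\e^{-\nu\xi_i}\,\ud\xi_i\le2\delta\,\nu\e^{-\nu s}\ .
\]
We sum over $i\le J$ and take expectations. With \eqref{Sensitive} and Step~2 this gives
\[
\frac{\Prob(D)}{2s^3}\le2\delta\,\nu\e^{-\nu s}(\nu L+1)=O(L^{-1/12})\ ,
\]
so $\Prob(D)\to0$.
\end{proof}

\begin{theorem}[Type-I BEC in probability]\label{ThmTypeI}
If $\rho>\rho_c$, then $n_1/N\to\rho_0/\rho$ and $n_2/N\to0$ in probability.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemGap} and \eqref{Trivial}, with probability tending to one, $n_j\le L^{1/3}/\beta$ for all $j\ge2$. By Theorem~\ref{ThmK}, $\Prob(K\le L^{1/3})\to1$. So $n_2/L$ and $L^{-1}\sum_{2\le j\le K}n_j$ tend to zero in probability, and Lemma~\ref{LemDensity} completes the proof.
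\end{proof}

\end{document}
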